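\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\hT}{\mathbf{h}^{\mathsf T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\cx}{\le_{\mathrm{cx}}}

\title{A Short Proof of the Decomposition Theorem for MISO Optical Intensity Channels With Per-Antenna Intensity Constraints}
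\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the decomposition theorem of Chen, Li, Zhang, Zhang, and Zhou. The theorem states that a random variable is a weighted sum of $[0,1]$-valued components with prescribed means exactly when finitely many stop-loss conditions hold, and that the components can then be taken comonotonic. We obtain all the components at once as the solution of one tridiagonal linear system, whose coefficients are written down from the slacks in the stop-loss conditions. The only estimate needed comes from looking at the smallest coordinate of a vector. No induction, separation theorem, compactness argument or coupling theorem is used. The bounded-cost version of the theorem and the equivalent capacity expressions follow in a few lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

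In an optical intensity channel (OIC), information is carried by the brightness of light sources, so the inputs are nonnegative and their peaks and averages are limited. Capacity bounds for the single-input single-output (SISO) channel were given in~\cite{LMW}. The multiple-input single-output (MISO) channel with a budget on the total average intensity was treated in~\cite{MWW}. For a MISO channel in which every antenna has its own budget, Chen, Li, Zhang, Zhang, and Zhou~\cite{CLZZZ} determined which laws the noiseless received signal can have. This \emph{decomposition theorem} \cite[Theorem~1]{CLZZZ} reduces the channel to a SISO one. It is the basis of their capacity analysis, and it is used again in~\cite{MIMO}.

The difficult part of the theorem is to construct a comonotonic decomposition from the stop-loss inequalities. In \cite[Secs.~6.1--6.2]{CLZZZ}, the antennas are removed one at a time. Each step cuts a strip out of a quantile function, locates the cut by the intermediate value theorem, and verifies by cases that the remainder again satisfies a convex-order bound.

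We know of two other routes. First, the same feasibility condition occurs for fleets of energy stores~\cite{CZ,ETA}, and a streamlined proof is given in \cite[Theorem~2.1 and Corollary~2.1]{ZTECA}. That proof follows a greedy policy in continuous time, and the statement does not include comonotonicity. Second, one can obtain some decomposition from Strassen's martingale coupling theorem~\cite{Strassen}, and then make it comonotonic by the comonotonic improvement theorem~\cite{LM,LR}. This is brief, but it leaves the work to two substantial existence theorems.

The proof in this paper writes the decomposition down and checks it. Its ingredients have a history. We start by slicing the signal into layers, as in the signaling of~\cite{MWW} and the treatment of the extremal distribution in~\cite{CLZZZ}. We then average the layers by a stochastic matrix. That a suitable matrix exists is a weighted form of the majorization theorem of Hardy, Littlewood, and P\'olya \cite[Theorem~46]{HLP}. We do not invoke that theorem, because the \emph{inverse} of such a matrix can be given by a formula. The formula is a discrete version of a known way to fit a martingale to a given law at an exponential time; see Cox, Hobson, and Ob\l\'oj~\cite{CHO}, Carr and Nadtochiy~\cite{CN}, and the one-step implicit scheme of Andreasen and Huge~\cite{AH}. Chao and Wong~\cite{CW} applied $M$-matrices to majorization.\footnote{We have not been able to consult~\cite{CW}, which may well contain the matrix~\eqref{eq:M} for equal weights. No novelty is claimed for the matrix itself.} Our contribution is the observation that this matrix, applied to the layers, settles the peak constraints, the mean constraints and comonotonicity together.

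We obtain the following.
\begin{enumerate}
\item \textit{Decomposition results:} Both decomposition theorems of~\cite{CLZZZ} are proved in full from one elementary lemma; see Theorems~\ref{thm:main} and~\ref{thm:bc} and Lemma~\ref{lem:key}.
\item \textit{Signaling:} The antenna signals are computed with a number of arithmetic operations linear in the number of antennas, and no nonlinear equation has to be solved; see Algorithm~\ref{alg}.
\end{enumerate}

Secs.~\ref{sec:model} and~\ref{sec:prelim} fix the model and the definitions. The theorems are stated in Sec.~\ref{sec:results} and proved in Sec.~\ref{sec:proofs}. Sec.~\ref{sec:signaling} treats signaling, and Sec.~\ref{sec:conclusion} concludes. Table~\ref{tab} lists the notation.

\begin{table}[ht]
\caption{Notation.}\label{tab}
\centering
\begin{tabular}{|c||l|}
\hline
$[n]$ & The set $\{1,\dots,n\}$\\ \hline
$(a)_+$ & Positive part of $a$\\ \hline
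$\bm 0$, $\bm 1$ & Vectors of zeros and of ones\\ \hline
$\ba\preccurlyeq\mathbf b$ & $a_k\le b_k$ for every $k$\\ \hline
$\min\{\ba,\mathbf b\}$ & Coordinatewise minimum\\ \hline
$F_X$ & Distribution function of $X$\\ \hline
\end{tabular}
\end{table}

\section{Channel Model, Problem Formulation, and Outline}\label{sec:model}

\subsection{Channel Model}
The channel with $n$ transmit antennas is
\[
Y=S+Z,\qquad S=\hT\bX .
\]
The input $\bX$ takes values in $[0,1]^n$, the gains $h_k$ are positive with sum $1$, and the noise $Z\sim\mathcal N(0,\sigma^2)$ is independent of $\bX$. Fix $\bal\in[0,1]^n$ and number the antennas so that $\alpha_1\ge\dots\ge\alpha_n$. The equal-cost channel (EC-OIC) requires $\E[\bX]=\bal$. The bounded-cost channel (BC-OIC) requires $\E[\bX]\preccurlyeq\bal$.

\subsection{Problem Formulation}
The problem is to describe the random variables $S$ that arise from admissible inputs. The answer involves the numbers
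\[
\HH_k=\sum_{j\le k}h_j,\qquad \TT_k=\sum_{j>k}h_j\alpha_j,\qquad 0\le k\le n,
\]
which are written $\HH_{[k]}$ and $(1-\HH_{[k]})\bar\alpha_k$ in~\cite{CLZZZ}. Thus $\HH_0=0$, $\HH_n=1$, $\TT_0=\hT\bal$ and $\TT_n=0$. We do not impose the normalization $\alpha_1>\dots>\alpha_n>0$, $\alpha_n\le\frac12$ adopted there.

\subsection{Outline of Approach}
\begin{itemize}
\item \textit{Stage 1:} Produce $S$ by filling the antennas in order. The resulting input $\bl(S)$ has every required property except, possibly, the right mean.
\item \textit{Stage 2:} Write down a tridiagonal matrix $\MM$ that sends the desired mean $\bal$ to the actual mean $\E[\bl(S)]$.
\item \textit{Stage 3:} Transmit $\MM^{-1}\bl(S)$. This corrects the mean and keeps the other properties.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
This section recalls the terms in which the theorems of~\cite{CLZZZ} are stated. All scalar random variables in it take values in $[0,1]$.

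\subsection{Stop-Loss Transform and Convex Ordering}
The \emph{stop-loss transform} of $X$ is the convex function
\begin{equation}\label{eq:slt}
\pi_X(t)=\E[(X-t)_+]=\int_t^1\Prob\{X>u\}\,\mathrm du,\qquad t\in[0,1].
\end{equation}
As in~\cite{CLZZZ}, the \emph{convex order} $X\cx X'$ holds when $\E[X]=\E[X']$ and $\pi_X\le\pi_{X'}$.

\subsection{$(\bh,\bal)$-Decomposability}
Let $Q_X(p)=\min\{x\in[0,1]:F_X(x)\ge p\}$, $p\in(0,1]$, be the quantile function of $X$.

\begin{definition}[\cite{CLZZZ}]\label{def:dec}
We call $S$ \emph{$(\bh,\bal)$-decomposable} if $S=\hT\bX$ for some $[0,1]^n$-valued $\bX$ with mean $\bal$. We call it \emph{comonotonically} $(\bh,\bal)$-decomposable if $\bX$ can be chosen so that, in addition, $X_k=Q_{X_k}(U)$ almost surely for all $k$, with a single $U$ uniform on $(0,1]$.
\end{definition}

The second notion presupposes a uniform random variable, so as usual we may adjoin to the probability space a uniform $V$ independent of $S$. The following standard fact serves only to put our decomposition into the form of Definition~\ref{def:dec}.

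\begin{proposition}\label{prop:quantile}
There is a uniform $U$ such that $g(S)=Q_{g(S)}(U)$ almost surely for every continuous nondecreasing $g:[0,1]\to[0,1]$.
\end{proposition}

\begin{proof}
The distributional transform $U=(1-V)F_S(S-)+VF_S(S)$ is uniform and satisfies $S=Q_S(U)$ almost surely \cite[Proposition~2.1]{Rus}. It remains to see that $Q_{g(S)}(p)=g(q)$, where $q=Q_S(p)$. We have $\Prob\{g(S)\le g(q)\}\ge F_S(q)\ge p$. For $x<g(q)$, the set $\{s:g(s)\le x\}$ is empty or equals $[0,t]$ with $t<q$, so $\Prob\{g(S)\le x\}<p$.
\end{proof}

\subsection{Maximally Convex Distribution}
\begin{definition}[\cite{CLZZZ}]\label{def:max}
Put $\alpha_0=1$ and $\alpha_{n+1}=0$. The \emph{maximally convex} random variable $\bar S=\bar S_{\bh,\bal}$ equals $\HH_k$ with probability $\alpha_k-\alpha_{k+1}$, for $0\le k\le n$.
\end{definition}

\section{Conditions for Decomposability and Capacity Expressions}\label{sec:results}

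\subsection{Decomposition Results}
The main theorem concerns the EC-OIC.

\begin{theorem}[{\cite[Theorem~1]{CLZZZ}}]\label{thm:main}
For a $[0,1]$-valued random variable $S$ with mean $\hT\bal$, each of these statements implies the others:
\begin{enumerate}
\item $S$ is $(\bh,\bal)$-decomposable;
\item $\pi_S(\HH_k)\le\TT_k$ for all $k\in[n-1]$;
\item $S\cx\bar S_{\bh,\bal}$;
\item $S$ is comonotonically $(\bh,\bal)$-decomposable.
\end{enumerate}
\end{theorem}
\begin{proof}
See Sec.~\ref{sec:pf1}.
\end{proof}

Its counterpart for the BC-OIC is the following.

\begin{theorem}[{\cite[Theorem~2]{CLZZZ}}]\label{thm:bc}
For a $[0,1]$-valued random variable $S$ with mean at most $\hT\bal$, each of these statements implies the others:
\begin{enumerate}
\item $S$ is $(\bh,\ba)$-decomposable for some $\bm0\preccurlyeq\ba\preccurlyeq\bal$;
\item $\pi_S(\HH_k)\le\TT_k$ for all $k\in[n-1]$;
\item $S$ is $(\bh,\ba^\dagger)$-decomposable for $\ba^\dagger=\min\{\beta\bm1,\bal\}$, where $\beta\in[0,\alpha_1]$ is chosen to make $\hT\ba^\dagger=\E[S]$.
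\end{enumerate}
\end{theorem}
\begin{proof}
See Sec.~\ref{sec:pf2}.
\end{proof}

\subsection{Equivalent Capacity Expressions}
\begin{corollary}[\cite{CLZZZ}]
The capacity of the EC-OIC is the supremum of the mutual information $I(S;S+Z)$ over $[0,1]$-valued $S$ with $\E[S]=\TT_0$ and $\pi_S(\HH_k)\le\TT_k$ for $k\in[n-1]$. For the BC-OIC, the same holds with $\E[S]\le\TT_0$.
\end{corollary}
\begin{proof}
We have $I(\bX;Y)=I(S;S+Z)$, and Theorems~\ref{thm:main} and~\ref{thm:bc} identify the attainable laws of $S$.
\end{proof}

\section{Derivation of Decomposition Results}\label{sec:proofs}

\subsection{Tridiagonal Decomposition}
The whole construction is contained in the next lemma.

\begin{lemma}\label{lem:key}
Let $S$ be $[0,1]$-valued with mean $\hT\bal$. Suppose that $\pi_S(\HH_k)\le\TT_k$ for every $k\in[n-1]$ with $\alpha_k>\alpha_{k+1}$. Then there is a map $\bg:[0,1]\to[0,1]^n$ with continuous nondecreasing coordinates such that
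\[
\hT\bg(s)=s\quad\text{for all }s\in[0,1],\qquad\text{and}\qquad \E[\bg(S)]=\bal .
\]
\end{lemma}

\begin{proof}
Antennas with equal $\alpha_k$ can share one function $g_k$, so we merge them and add their gains (compare \cite[Proposition~1]{CLZZZ}). The pairs $(\HH_k,\TT_k)$ in the hypothesis are unchanged. Hence we may assume $\alpha_1>\dots>\alpha_n$.

\textit{Stage 1.} The layers
\begin{equation}\label{eq:layers}
\ell_k(s)=\frac{(s-\HH_{k-1})_+-(s-\HH_k)_+}{h_k},\qquad k\in[n],
\end{equation}
are continuous, nondecreasing and $[0,1]$-valued, and $\hT\bl(s)=s$ on $[0,1]$. The slacks $d_k=\TT_k-\pi_S(\HH_k)$ are nonnegative, with $d_0=d_n=0$. Since $\TT_{k-1}-\TT_k=h_k\alpha_k$, taking expectations in~\eqref{eq:layers} gives
\begin{equation}\label{eq:mean}
\E[\ell_k(S)]=\alpha_k+\frac{d_k-d_{k-1}}{h_k}.
\end{equation}

\textit{Stage 2.} Define a linear map $\MM:\mathbb R^n\to\mathbb R^n$ by
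\begin{equation}\label{eq:M}
(\MM\bx)_k=x_k+\frac{f_k(\bx)-f_{k-1}(\bx)}{h_k},\qquad k\in[n],
\end{equation}
where $f_0=f_n=0$ and
\[
f_k(\bx)=d_k\,\frac{x_k-x_{k+1}}{\alpha_k-\alpha_{k+1}},\qquad k\in[n-1].
\]
Then
\begin{equation}\label{eq:three}
\MM\bm1=\bm1,\qquad \MM\bal=\E[\bl(S)],\qquad \hT\MM=\hT .
\end{equation}
The first identity holds because $f_k(\bm1)=0$, the second by~\eqref{eq:mean} because $f_k(\bal)=d_k$, and the third by telescoping.

If $x_k$ is a smallest coordinate of $\bx$, then $f_k(\bx)\le0\le f_{k-1}(\bx)$, so $x_k\ge(\MM\bx)_k$. Therefore
\begin{equation}\label{eq:min}
\MM\bx\succcurlyeq\bm0\quad\Longrightarrow\quad\bx\succcurlyeq\bm0 .
\end{equation}
If $\MM\bx=\bm0$, applying~\eqref{eq:min} to $\pm\bx$ gives $\bx=\bm0$. So $\MM$ is invertible, and~\eqref{eq:min} says that $\MM^{-1}$ preserves the order $\preccurlyeq$.

\textit{Stage 3.} Define the continuous map
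\[
\bg(s)=\MM^{-1}\bl(s).
\]
For $s\le s'$, applying $\MM^{-1}$ to $\bm0\preccurlyeq\bl(s)\preccurlyeq\bl(s')\preccurlyeq\bm1$ gives $\bm0\preccurlyeq\bg(s)\preccurlyeq\bg(s')\preccurlyeq\bm1$. Finally, by~\eqref{eq:three},
\[
\hT\bg(s)=\hT\MM\bg(s)=\hT\bl(s)=s,\qquad \E[\bg(S)]=\MM^{-1}\E[\bl(S)]=\bal .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}
$2\Rightarrow4$. Take $\bX=\bg(S)$ with $\bg$ from Lemma~\ref{lem:key}. It has the required quantile form by Proposition~\ref{prop:quantile}.

The other implications are the easy ones, and we argue essentially as in~\cite{CLZZZ}.

$4\Rightarrow1$. This holds by definition.

$1\Rightarrow2$. If $S=\hT\bX$ with $\bX\in[0,1]^n$, the first $k$ antennas contribute at most $\HH_k$. Hence
\begin{equation}\label{eq:nec}
(S-\HH_k)_+\le\sum_{j>k}h_jX_j ,
\end{equation}
and we take expectations.

$2\Leftrightarrow3$. By Definition~\ref{def:max}, $\Prob\{\bar S>u\}=\alpha_k$ for $\HH_{k-1}\le u<\HH_k$. So by~\eqref{eq:slt}, $\pi_{\bar S}$ is the piecewise linear interpolant of the points $(\HH_k,\TT_k)$, $0\le k\le n$. In particular $\E[\bar S]=\TT_0=\E[S]$. The convex function $\pi_S$ lies below this interpolant if and only if it does so at the nodes, and at the two end nodes it agrees with it.\qed

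\subsection{Proof of Theorem~\ref{thm:bc}}\label{sec:pf2}
The implication $3\Rightarrow1$ is trivial, and $1\Rightarrow2$ follows from~\eqref{eq:nec}.

For $2\Rightarrow3$, note that $\hT\min\{\beta\bm1,\bal\}$ runs continuously from $0$ to $\hT\bal$ as $\beta$ runs over $[0,\alpha_1]$. So $\ba^\dagger$ exists, and its coordinates are nonincreasing. If $a_k^\dagger>a_{k+1}^\dagger$, then $a_{k+1}^\dagger<\beta$, and hence $a_j^\dagger=\alpha_j$ for all $j>k$. For such $k$,
\[
\pi_S(\HH_k)\le\TT_k=\sum_{j>k}h_ja_j^\dagger .
\]
Thus Lemma~\ref{lem:key} applies with $\ba^\dagger$ in place of $\bal$.\qed

\section{Signaling for EC-OIC and BC-OIC}\label{sec:signaling}
The proof of Lemma~\ref{lem:key} is also a signaling rule.

\begin{algorithm}[Tridiagonal decomposition]\label{alg}
For the BC-OIC, first replace $\bal$ by $\ba^\dagger$. Merge antennas with equal target means, and form $\MM$ from the slacks $d_k$. When $S=s$, transmit the solution $\bx$ of $\MM\bx=\bl(s)$, with merged antennas sending the same signal.
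\end{algorithm}

The law of $S$ enters only through the numbers $\pi_S(\HH_k)$. The matrix $\MM$ is tridiagonal and strictly diagonally dominant by rows. Once those numbers are known, Gaussian elimination therefore finds $\bx$ in $O(n)$ arithmetic operations.

\begin{example}[Maximally convex distribution]
For $S=\bar S_{\bh,\bal}$, all slacks vanish. Then $\MM$ is the identity, and the antennas are filled in order.
\end{example}

\begin{example}[Uniform distribution]
Let $S$ be uniform on $[0,1]$, $\bh=(\frac13,\frac13,\frac13)^{\mathsf T}$ and $\bal=(\frac23,\frac12,\frac13)^{\mathsf T}$. Then $d_1=d_2=\frac1{18}$, and
\[
\MM=\begin{pmatrix}2&-1&0\\-1&3&-1\\0&-1&2\end{pmatrix},\qquad
\bX=\frac18\begin{pmatrix}5&2&1\\2&4&2\\1&2&5\end{pmatrix}\bl(S).
\]
The layers have means $\frac56,\frac12,\frac16$, and the averaging turns these into $\frac23,\frac12,\frac13$, as required.
\end{example}

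\section{Conclusion}\label{sec:conclusion}
Once antennas with equal means are merged, the stop-loss inequalities of~\cite{CLZZZ} say exactly that the matrix~\eqref{eq:M} has nonpositive off-diagonal entries. Its inverse is then a stochastic matrix, and applying it to the layers of $S$ gives a comonotonic input with the prescribed means. Both decomposition theorems, and with them the reduction of the two MISO channels to SISO channels, follow from this one computation.

\end{document}
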